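# Phase Portraits of Orthogonal Polynomials with Complex Varying Quartic Weight for Arbitrary Traffic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider polynomials orthogonal with respect to $\exp[-N(z^4/4+\sigma z^2/2)]$ on an arbitrary linear combination of contours. Bertola and Tovbis divided these combinations into six cases and computed the asymptotic phase portraits numerically. Two of the portraits have since been proved. We determine all six, for every $\sigma\in\mathbb C$. Seven phases occur, and every breaking curve is a reflection of one segment or of one of five arcs with elementary equations. In three of the phases the symmetry $z\mapsto-z$ is broken, and there we give the asymptotics of the recurrence coefficients explicitly.

*Key words:* complex orthogonal polynomials; $g$-function; breaking curves; Riemann–Hilbert problem.

## 1 Introduction and main results

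We study the monic polynomials $\pi_n$ orthogonal with respect to
$$\langle f_1,f_2\rangle=\sum_{j=0}^3(\nu_j-\nu_{j-1})\int_0^{i^j\infty}f_1f_2\,e^{-NV}dz,\qquad V(z)=\frac{z^4}4+\frac{\sigma z^2}2. \tag{1.1}$$
Indices are taken modulo 4, and $\nu\in\mathbb C^4$ is a non-constant vector. Every system of traffics (constant weights) on the four rays with no source at the origin has this form. The recurrence coefficients are defined by $\pi_{n+1}=(z-\beta_n)\pi_n-\alpha_n\pi_{n-1}$, and $n=N\to\infty$. The potential $z^2/2+tz^4/4$ of [5, 6] rescales to $V$ with $\sigma=t^{-1/2}$, so (1.1) covers all four sheets of $t^{1/4}$.

In [5], Bertola and Tovbis distinguished six cases: generic, real axis, single wedge, consecutive wedges, and two kinds of opposite wedges. They computed the portraits numerically and found a non-symmetric genus zero solution with critical point $t=1/15$. In [6] they proved the generic portrait on the first sheet. Bleher, Gharakhloo and McLaughlin [8] proved the portrait for the real axis, which goes back to David [9].

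Both proofs treat even $g$-functions only. The general results on existence [2, 13] and on openness of regular regimes [3] do not locate the phases. The cubic potential is treated in [1, 7], and [12] studies the quartic model by resurgence and numerical methods. To our knowledge the other four portraits have not been proved. The main difficulty is that for single and consecutive wedges the $g$-function need not be even, so that breaking curves could a priori be transcendental. We show that this does not happen, and determine all the portraits.

Call the sector $|\arg z-j\pi/2|<\pi/8$ *valley* $j$, and the sector between valleys $j$ and $j+1$ *hill* $j$. We regard $\nu_j$ as a label of hill $j$.

**Definition 1.1.** A polynomial $P=V'^2-4(z^2+b_1z+b_0)$ is a *Boutroux polynomial* if there is a continuous function $\phi$ on $\mathbb C$ which, near each point where $P\ne0$, equals $|\Re h|$ for a holomorphic $h$ with $h'^2=P$. A *configuration* is a continuous subharmonic function $u$ such that $|u|=\phi$ for some Boutroux polynomial and
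$$u(z)=-\Re V(z)+2\log|z|-\ell+o(1),\qquad z\to\infty,$$
for some $\ell\in\mathbb R$.

For a configuration, $\mu=\Delta u/4\pi$ is a probability measure, and $u=\Re(2g-V)-\ell$ with $g(z)=\int\log(z-x)\,d\mu(x)$. The components of $\{u>0\}$ are the *seas*, and those of $\{u<0\}$ are the *lands*. An edge of the graph $Z=\{u=0\}$ with sea on both sides is a *main arc*. The closed union $\Sigma$ of the main arcs is the support of $\mu$. The genus is $L$ if $P$ has $2L+2$ zeros of odd order.

A configuration is *admissible* for $\nu$ if hills in the same sea have equal labels and the seas on the two sides of each main arc have different labels. It is *regular* if, in addition, no multiple zero of $P$ lies on $\Sigma$ and the seas meeting at any multiple zero on $Z$ have equal labels. Regularity gives the strict sign requirements of [6]; see Section 5.

If $u$ is admissible for $(\sigma,\nu_j)$, then $u(iz)$ is admissible for $(-\sigma,\nu_{j+1})$ and $u(\bar z)$ for $(\bar\sigma,\nu_{-1-j})$. We may therefore take $\sigma$ in the closed first quadrant $\mathsf Q$, and use $z\mapsto-z$ to identify $(\nu_j)$ with $(\nu_{j+2})$. Put
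$$R_{1,2}=\frac{-\sigma\pm\sqrt{\sigma^2+12}}6,\qquad R_{3,4}=\frac{-\sigma\pm\sqrt{\sigma^2-15}}{15},\qquad q_j=R_j^2,$$
with the square roots in $\mathsf Q$, and define
$$B(x)=\frac x2\sqrt{x^2-4}-2\log\frac{x+\sqrt{x^2-4}}2,$$
$$\Phi_0=2\log\frac{x_0+\sqrt{x_0^2-4}}2+\frac{3q-1}4\,x_0\sqrt{x_0^2-4},\qquad x_0^2=1-\frac1q,$$
$$\Phi_1=\log\frac{(p-2+r)^2}{p}-\frac{1+15q}2\,r,\qquad r^2=(p-1)(p-4),\quad q=\frac p{8p^2-19p+8}. \tag{1.2}$$
The zero sets of the real parts do not depend on the branches. In the interior of $\mathsf Q$, define:

- $\gamma_1$ by $\Re B(\sigma)=0$;
- $\gamma_2,\gamma_3$ by $\Re\Phi_0=0$ with $q=q_1,q_2$ respectively;
- $\gamma_4,\gamma_5$ by $\Re\Phi_1=0$ with $|p|>1$ and $q=q_3,q_4$ respectively.

We name the phases as follows. In I, II and III, $u$ is even and $\Sigma$ consists of one, two or three disjoint main arcs. In H, $u$ is even and $\Sigma$ is an H-shaped tree of five main arcs. In I\* and II\*, $u$ is not even and $\Sigma$ consists of one or two disjoint main arcs. In Y, $u$ is not even and $\Sigma$ consists of three main arcs with a common endpoint.

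**Theorem 1.2.**

(a) *The sets $\gamma_1,\dots,\gamma_5$ are simple analytic arcs, with endpoints*
$$\{2,\infty\},\quad\{2\sqrt3\,i,\infty\},\quad\{2,2\sqrt3\,i\},\quad\{\sqrt{15},\infty\},\quad\{\sqrt{15},2\sqrt3\,i\}.$$
*The arcs $\gamma_1,\gamma_2,\gamma_3$ are disjoint and bound a triangle $T$. The arcs $\gamma_2,\gamma_4,\gamma_5$ are disjoint and bound a triangle $T^*$.*

(b) *For every $\sigma$ and $\nu$ there is exactly one admissible configuration. Let $D_1,\dots,D_5$ be the components of $\mathsf Q\setminus\overline{\gamma_j}$ containing $(2,\infty)$, $i(2\sqrt3,\infty)$, $0$, $(\sqrt{15},\infty)$, $0$ respectively. In $\mathsf Q$, the configuration is regular exactly on the sets in the following table, with the indicated phases.*

| Row | Labels | Case | Phases |
|---|---|---|---|
| 1 | $\nu_0=\nu_2\notin\{\nu_1,\nu_3\}$ | opposite wedges | II on $\mathsf Q\setminus[0,2]$ |
| 2 | $\nu_1\ne\nu_0=\nu_2=\nu_3$ | single wedge | I\* on $\mathsf Q\setminus\{\sqrt{15}\}$ |
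| 3 | $\nu_0=\nu_1\ne\nu_2=\nu_3$ | real axis | I on $\mathsf Q\setminus\{2\sqrt3\,i\}$ |
| 4 | $\nu_0\ne\nu_1=\nu_2=\nu_3$ | single wedge | I on $D_2$; I\* on $D_4$ and $D_5$; II\* on $T^*$ |
| 5 | $\nu_2=\nu_3$; $\nu_0,\nu_1,\nu_2$ distinct | consecutive wedges | I on $D_2$; I\* on $D_4$; II\* on $T^*$; Y on $D_5$ |
| 6 | $\nu_0=\nu_3\ne\nu_1=\nu_2$ | real axis, rotated | II on $D_1$; I on $D_2$ and $D_3$; III on $T$ |
| 7 | $\nu_1=\nu_2$; $\nu_0,\nu_1,\nu_3$ distinct | consecutive wedges | II on $D_1$; I on $D_2$; III on $T$; Y on $D_3$ |
| 8 | $\nu_0\ne\nu_2$; all $\nu_j\ne\nu_{j+1}$ | generic, opposite wedges | II on $D_1$; I on $D_2$; III on $T$; H on $D_3\setminus[0,2)$ |

(c) *In phases* I *and* I\* *the endpoints of $\Sigma$ are $a\pm2\sqrt R$. In phase* I, *$a=0$ and $R=R_1$, except that $R=R_2$ on $D_3$ in row 6. In phase* I\*, *$R=R_3$, except that $R=R_4$ on $D_5$ in row 4, and $a^2=(3R^2+1)/(2R)$ with $\Im a>0$.*

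The eight rows cover all 14 patterns of equalities among the $\nu_j$. Rows 3 and 6 recover the portrait of [8], and row 8 with distinct labels recovers that of [6].

As an example, take the single wedge $\nu=(1,0,0,0)$ in the whole plane. There are two cuts exactly in $T^*$ and in its mirror image in the imaginary axis. There is one cut everywhere else, and three cuts never occur.

In genus one, let $\lambda_1,\dots,\lambda_4$ be the branchpoints, and let $w=\sqrt{\prod(z-\lambda_j)}\sim z^2$ be holomorphic off $\Sigma$. Let $\wp,\zeta$ be the Weierstrass functions of the period lattice $\Lambda$ of $dz/w$. Orient the main arcs so that at each branchpoint the numbers of incoming and outgoing arcs differ by one. Let $\lambda',\lambda''$ be the two branchpoints with more incoming arcs. On each main arc let $c$ be the label on its left minus the label on its right. Put
$$U=2\int_{\lambda'}^\infty\frac{dz}w,\qquad \xi_k=kU+\int_{\lambda'}^{\lambda''}\frac{dz}w+\frac1{\pi i}\int_\Sigma\frac{\log c-NV}{w_+}\,dz. \tag{1.3}$$

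**Theorem 1.3.** *Let $n=N\to\infty$. The following hold uniformly on compact subsets of the sets in Theorem 1.2(b).*

(a) *In phases* I *and* I\*, *the polynomials $\pi_{n-1},\pi_n,\pi_{n+1}$ exist for large $n$, and*
$$\alpha_n=R+O(n^{-1}),\qquad\beta_n=a+O(n^{-1}).$$

(b) *In phases* II, II\* *and* Y, *suppose that $\xi_{n-1},\xi_n,\xi_{n+1}$ stay at a fixed positive distance from $\Lambda$. Then these polynomials exist for large $n$, and*
$$\alpha_n=\wp(U)-\wp(\xi_n)+O(n^{-1}),$$
$$\beta_n=\tfrac14\sum_j\lambda_j+\zeta(U)+\zeta(\xi_n)-\zeta(\xi_{n+1})+O(n^{-1}).$$

The genus two phases III and H are those of [6], and we do not rederive their theta-function formulae. We also do not treat scaling limits at breaking points.

Section 2 shows that a configuration which is not even has a saddle point in a sea. Hence it can break only in genus zero, where everything is explicit. Section 3 finds all genus zero configurations by studying level sets in the parameter plane, a device taken from [7, 8]. Sections 4 and 5 prove the two theorems.

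## 2 General properties of the $g$-function

### 2.1 Zero level curves

We write the partition of the hills into seas as, for example, 0/1/23. A main arc is denoted $ij$ if hills $i$ and $j$ lie in the seas on its two sides. The partition together with the list of main arcs is the *type* of $u$. We call $u$ *degenerate* if $P$ has a multiple zero on $Z$.

**Lemma 2.1.** *Let $u$ be a configuration.*

(a) *The graph $Z$ is a finite forest with eight ends at infinity. Its vertices are the zeros of $P$ on it, and a zero of order $k$ has degree $k+2$. The zeros of odd order are exactly the vertices of odd degree in $\Sigma$. The polynomial $P$ determines $u$.*

(b) *Two seas meeting along a main arc, or in different sectors at a vertex, are distinct. Distinct main arcs separate distinct pairs of seas.*

(c) *A sea with $m$ hills contains $2(m-1)$ zeros of $P$, counted with multiplicity.*

(d) *The set $\Sigma$ and all zeros of $P$ lie in the disc $|z|^2\le|\sigma|+4$.*

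*Proof.* (a) Since $\sqrt P=V'-2/z+O(z^{-2})$ is not a polynomial, $P$ has a zero $\lambda$ of odd order. Continuing $\Re h$ around such a zero shows that $\phi(\lambda)=0$. Thus $\phi=|\Re\int_\lambda^z\sqrt P|$, which gives the local structure of $Z$.

The function $u$ is harmonic off $Z$, so all seas and lands are unbounded. Hence $Z$ has no cycles, and the sign of $u$ is determined by its behaviour at infinity. By subharmonicity no edge has land on both sides. So $u$ changes sign across every edge that is not a main arc, and at each vertex the number of such edges is even.

(b) Otherwise some Jordan curve encloses a part of $Z$ and meets $Z$ either in one point, or in two points on different edges. This is impossible in a forest whose vertices all have degree at least three.

(c) A sea is simply connected. A holomorphic function on it with real part $u$ is a proper map of degree $m$ onto the right half-plane. By the Riemann–Hurwitz formula it has $m-1$ critical points.

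(d) Let $\rho$ be the largest modulus of a zero of $P$. Suppose that $|z|$ attains its maximum on $\Sigma$ at a point with $|z|>\rho$. Parametrize the main arc there by $\sqrt P\,\dot z=i$. At the maximum $\dot z/z$ is imaginary, so
$$\frac{d^2}{ds^2}\log|z|=\Big|\frac{\dot z}z\Big|^2\Big(1+\Re\frac{zP'}{2P}\Big)>0,$$
a contradiction. Thus $\Sigma\subset\{|z|\le\rho\}$.

Expanding $P=(2g'-V')^2$ at infinity gives $b_1=\int z\,d\mu$ and $b_0=\sigma+\int z^2d\mu$. If $\rho^2>|\sigma|$, then evaluating $P$ at a zero of modulus $\rho$ gives
$$\rho^2(\rho^2-|\sigma|)^2\le4(3\rho^2+|\sigma|)\le16\rho^2.\qquad\square$$

**Lemma 2.2.**

(a) *A sequence of configurations with bounded $\sigma$ has a subsequence converging locally uniformly to a configuration.*

(b) *(Persistence.) Hills in one sea of $u$ lie in one sea of every nearby configuration. If $u$ has a main arc $ij$, so does every nearby configuration. In particular, admissibility for $\nu$ passes to limits.*

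(c) *Let $P_s$ be a continuous family of Boutroux polynomials, and put $Z_s=\{\phi_s=0\}$. Suppose that each multiple zero of $P_{s_0}$ on $Z_{s_0}$ continues to a zero of $P_s$ on $Z_s$ of the same order. Then, for $s$ near $s_0$, $P_s$ comes from a configuration if and only if $P_{s_0}$ does, and the types agree.*

(d) *Suppose that $\Sigma$ is a single main arc joining simple zeros. Then a nearby main arc is a component of $\Sigma$ for every nearby configuration. Moreover, every nearby Boutroux polynomial with only two zeros of odd order comes from a configuration.*

*Proof.* (a) By Lemma 2.1(d), the polynomials are bounded and the measures are supported in a fixed disc. Also $|\nabla u|=|P|^{1/2}$, and $u$ vanishes somewhere in that disc. The Arzelà–Ascoli theorem applies, and Definition 1.1 passes to the limit. The same argument shows that $\phi$ depends continuously on $P$.

(b) A path in a sea remains in a sea after a small perturbation, and the behaviour at infinity is uniform. A short segment transversal to a main arc still crosses $Z$ exactly once, with $u>0$ at both of its ends.

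(c) Near a point of $Z_{s_0}$ where $P_{s_0}$ vanishes to order $k\ge0$, we have $\phi_s=|\Re\, y_s^{(k+2)/2}|$ for a conformal coordinate $y_s$ depending continuously on $s$. Outside a fixed large disc, $Z_s$ consists of eight arcs transversal to the circles $|z|=\mathrm{const}$. Away from these sets $\phi_s>0$. So $Z_s$ is the image of $Z_{s_0}$ under a small isotopy.

Now $P_s$ comes from a configuration exactly when the components of $\mathbb C\setminus Z_s$ can be given signs so that hills are positive, valleys are negative, and no edge has minus on both sides. This condition and the type are invariant under isotopy.

(d) The same coordinates give a nearby edge of $Z_s$ joining two simple zeros. The signs of nearby configurations around this edge are unchanged, which proves the first claim. If there are no other zeros of odd order, use this edge as the branchcut of $\sqrt{P_s}\sim-V'$. Then $\Re\int\sqrt{P_s}$ is continuous, harmonic off the edge, and positive on both sides of it. So it is a configuration. $\square$

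### 2.2 Uniqueness and symmetry

Related uniqueness statements appear in [2, 13]. The proof below adapts the fact that the distance between two harmonic maps into a tree is subharmonic [11].

**Proposition 2.3.** *For given $\sigma$ and $\nu$ there is at most one admissible configuration.*

*Proof.* Let $u,\tilde u$ be admissible. Give all lands one extra label. For each label $e$, put $u_e=|u|$ on the regions labelled $e$ and $u_e=-|u|$ elsewhere.

No edge has the same label on both sides. So across each edge $u_e$ is either harmonic or of the form $-|\Re h|$. The vertices are removable, and hence $u_e$ is superharmonic. The same holds for $\tilde u_e$.

Let $d=\max_e|u_e-\tilde u_e|$. It equals $\big||u|-|\tilde u|\big|$ where the two labels agree, and $|u|+|\tilde u|$ where they differ. Take $z_0$ with $d(z_0)>0$, say with $|u(z_0)|\ge|\tilde u(z_0)|$, and let $e$ be its label for $u$. Near $z_0$ the function $u_e-\tilde u_e$ is subharmonic and at most $d$, with equality at $z_0$. Therefore $d$ is subharmonic on $\mathbb C$.

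Near infinity $d=|u-\tilde u|$ is bounded, so $d$ is constant. Then $u-\tilde u$ is constant near infinity, and $P=\tilde P$. Lemma 2.1(a) gives $u=\tilde u$. $\square$

**Corollary 2.4.** *A rotation or reflection that preserves $\Re V$ and the partition of $u$ preserves $u$. If $u$ is not even, its partition consists of one pair of adjacent hills and two single hills, or of one triple and one single hill. In particular, $P$ then has a zero in a sea.*

*Proof.* Give distinct seas distinct labels. By Lemma 2.1(b), both $u$ and its image are admissible for these labels, so they coincide. The partitions listed are the only ones not invariant under $j\mapsto j+2$. The last claim follows from Lemma 2.1(c). $\square$

### 2.3 Existence

We use the following case of [13, Theorem 2.3]. Fix a set of at least two valleys. Consider the connected finite unions $\Gamma$ of $C^1$ arcs that stretch to infinity in each of these valleys and meet the other valleys in bounded sets. Put
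$$I(\mu)=\iint\log\frac1{|z-x|}\,d\mu(z)\,d\mu(x)+\int\Re V\,d\mu.$$
Then some $\Gamma_0$ in this class maximizes the minimum of $I$ over probability measures on $\Gamma$. For its equilibrium measure $\mu$, the function $P=(2g'-V')^2$ is a polynomial. The support of $\mu$ is a finite union of critical trajectories of $-P\,dz^2$, and its density is $|P|^{1/2}/2\pi$.

With the equilibrium constant $\ell$, the function $u=\Re(2g-V)-\ell$ is therefore a configuration, and $u\le0$ on $\Gamma_0$.

**Proposition 2.5.** *Suppose that $k\in\{1,2,3\}$ consecutive hills each have a label used only once, and that the remaining hills share one label. Then an admissible configuration exists for every $\sigma$ and depends continuously on $\sigma$. Its type is constant on every connected set on which it is non-degenerate.*

*Proof.* Let the $k$ hills be $0,\dots,k-1$, and apply the theorem above to valleys $0,\dots,k$. Since $\Gamma_0\subset\{u\le0\}$ joins these valleys, each of the $k$ hills is alone in its sea. So the labels are constant on seas.

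Suppose that some main arc has equal labels on its two sides. By Lemma 2.1(b) it borders none of these $k$ seas. Take the boundaries of the $k$ seas, and near infinity reroute their ends through the lands onto the rays $i^j\mathbb R_+$. This gives a competitor $\Gamma_1\subset\{u\le0\}$ that omits the main arc.

The equilibrium measure $\mu_1$ of $\Gamma_1$ is compactly supported and differs from $\mu$. Hence
$$I(\mu_1)-I(\mu)=\iint\log\frac1{|z-x|}\,d(\mu_1-\mu)(z)\,d(\mu_1-\mu)(x)-\int u\,d\mu_1>0.$$
This contradicts maximality, so $u$ is admissible. The remaining claims follow from Proposition 2.3 and Lemma 2.2(a)–(c). $\square$

## 3 Explicit $g$-functions and breaking curves

### 3.1 Three families

For every $\sigma$ the function
$$u(z)=-\tfrac12\Re B(z^2+\sigma) \tag{3.1}$$
is a configuration, with $P=V'^2-4z^2$. Here $B$ is taken with branchcut $[-2,2]$ for the square root.

Next let $P$ have only two zeros of odd order, $a\pm2\sqrt R$. Put $z=a+\sqrt R\,x$, $q=R^2$ and $\eta=a/\sqrt R$. Matching $h'=-V'+2/z+O(z^{-2})$ gives
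$$h=-B(x)-q\Big(\frac x4+\eta\Big)(x^2-4)^{3/2},\qquad h_x=-\big[q(x^2+3\eta x-1)+1\big]\sqrt{x^2-4},$$
together with one of two alternatives, both found in [5]:
$$\eta=0,\qquad 3R^2+\sigma R=1; \tag{3.2}$$
$$q(2\eta^2-3)=1,\qquad 15R^2+2\sigma R+1=0. \tag{3.3}$$
All these polynomials are Boutroux. Within each alternative, $q$ determines $P$ up to the rotations $z\mapsto i^kz$. We call $q$ *realized* if $P$ comes from a configuration. This property is invariant under complex conjugation.

**Lemma 3.1.** *Every degenerate configuration, and every even configuration of genus less than two, belongs to one of the families* (3.1)–(3.3).

*Proof.* If $P$ is even and has a multiple zero, then either $P(0)=0$, which gives (3.1), or $P$ has two multiple zeros $\pm z_0$, which gives genus zero. A degenerate configuration that is not even has a multiple zero on $Z$ and, by Corollary 2.4, another in a sea. Since $\deg P=6$, its genus is zero. $\square$

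### 3.2 Level sets in the parameter plane

In this subsection $\sqrt{x^2-4}\sim x$ has branchcut $[-2,2]$.

For (3.2) the double zeros are $\pm x_0$. When $\Im q>0$, take $x_0$ in the first quadrant. Then $h(x_0)=\Phi_0$, and
$$\frac{d\Phi_0}{dq}=-\frac14x_0(x_0^2-4)^{3/2}. \tag{3.4}$$

For (3.3) put $\eta=2(s-1/s)$ and $p=s^2$. Then $q$ is as in (1.2), and the double zeros are
$$x_1=\frac4s-2s,\qquad x_2=\frac2s-4s.$$
Take $s$ in the first quadrant and $r\sim p$ in the upper half-plane. Then $\sqrt{x_1^2-4}=-2r/s$, and substitution gives
$$\Re h(x_1)=\Re\Phi_1(p),\qquad\Re h(x_2)=\Re\Phi_1(1/\bar p),$$
$$\frac{d\Phi_1}{dp}=-\frac{8(4p-1)(p+1)\,r^3}{p\,(8p^2-19p+8)^2}. \tag{3.5}$$
Let $p_\pm=(19\pm\sqrt{105})/16$ be the poles of $q$. They satisfy $\frac14<p_-<1<p_+<4$.

**Lemma 3.2.**

(a) *In the upper half $q$-plane, the zero set of $\Re\Phi_0$ consists of two arcs $c_2,c_3$, joining $-1/3$ to $0$ and to $1$ respectively. On the real axis it is $(-\infty,-1/3]\cup[1,\infty)$.*

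(b) *In the upper half $p$-plane, the zero set of $\Re\Phi_1$ consists of three arcs. The arcs $c_4,c_5$ lie in $|p|>1$ and join $4$ to $\infty$ and to $1$ respectively. The arc $c_6$ lies in $|p|<1$ and joins $1$ to $p_-$. On the real axis the zero set is $[1,4]\setminus\{p_+\}$.*

*Proof.* Neither derivative vanishes in the open half-plane. So each zero set is a disjoint union of analytic arcs, along which $\Im\Phi_j$ is strictly monotone. In particular no arc closes up, and none returns to a boundary point at which $\Phi_j$ is continuous. It remains to count the ends of arcs at the boundary.

(a) For real $q\notin(-1/3,1)$ we have $x_0\in[0,2]$, so $\Re\Phi_0=0$. By (3.4), $\Re\Phi_0$ is negative on $(-1/3,0)$ and positive on $(0,1)$.

Up to an imaginary additive constant and a nonzero factor, $\Phi_0$ behaves like $(q+1/3)^{5/2}$, $(q-1)^{3/2}$, $1/q$ and $q$ at $-1/3$, $1$, $0$ and $\infty$. These points therefore emit two, one, one and no arcs into the half-plane. Other real points emit none. The two arcs from $-1/3$ must then end at $0$ and $1$.

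(b) On $[1,4]\setminus\{p_+\}$, $\eta$ is real and $x_1\in[-2,2]$, so $\Re\Phi_1=0$. By (3.5), $\Re\Phi_1<0$ on $(p_-,1)$ and on $(4,\infty)$.

For real $p<p_-$ we have $r<0$, $(p-2+r)^2>|p|$, and
$$1+15q=\frac{4(2p^2-p+2)}{8p^2-19p+8}>0.$$
So $\Re\Phi_1>0$ there, and it tends to $+\infty$ at $p=0$.

On the unit half-circle,
$$\frac d{d\theta}\Phi_1(e^{i\theta})=-\frac{16(17-8\cos\theta)\sin\theta}{(19-16\cos\theta)^2}\,r,\qquad\frac\pi2<\arg r<\pi.$$
So $\Re\Phi_1>0$ for $0<\theta\le\pi$.

The points $1$ and $4$ have exponent $5/2$ and emit two arcs each. Those at $1$ leave at angles $2\pi/5$ and $4\pi/5$, one on each side of the unit circle. The poles $\infty$ and $p_-$ emit one arc each. The simple pole $p_+$ emits none, because $\Re\Phi_1$ vanishes on the real axis near it. Pairing the ends inside and outside the circle gives the claim. $\square$

The arcs $c_2,c_3$ divide the closed upper half $q$-plane into three parts. Let $U_-$ and $U_+$ be the parts containing $(-1/3,0)$ and $(0,1)$.

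The map $p\mapsto q$ identifies $\{|p|>1,\ \Im p>0\}$ with the lower half $q$-plane. There $c_4$ joins $1/15$ to $0$, and $c_5$ joins $1/15$ to $-1/3$. Let $W_-$ and $W_+$ be the parts containing $(0,1/15)$ and $(-1/3,0)$. In both families the third part is unbounded.

**Lemma 3.3.** *Up to conjugation, the realized values are the $q\ne0$ in $\overline{U_-\cup U_+}$ for* (3.2), *and those in $\overline{W_-\cup W_+}$ for* (3.3). *Moreover:*

(a) *The double zeros both lie in lands on $U_-$, and both lie in seas on $U_+$ and $W_+$. On $W_-$, $x_1$ lies in a land and $x_2$ in a sea.*

(b) *The set $\Sigma$ has one main arc on $c_2$ and $c_4$, three on $c_3$, and two on $c_5$.*

(c) *The arcs $c_2,c_3$ do not meet $|q|=1/3$, and the arcs $c_4,c_5$ do not meet $|q|=1/15$.*

*Proof.* The realized set is closed in $\mathbb C\setminus\{0\}$, by Lemma 2.2(a).

*Small $q$ is realized.* As $q\to0$ we have $q\eta\to0$, so $h\to-B$ locally uniformly in $x$, and the double zeros tend to infinity. The argument of Lemma 2.2(d) gives a configuration with a single main arc close to $[-2,2]$. At the double zeros, $u$ takes the values of $\Re h$ computed above.

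*Large $q$ is not realized.* For (3.2) the endpoints satisfy $|z|^2=4|R|$, while $|\sigma|\sim3|R|$. For (3.3) one endpoint satisfies $|z|^2\sim(2+\sqrt{3/2})^2|R|>10|R|$, while $|\sigma|\sim\frac{15}2|R|$. Both contradict Lemma 2.1(d).

*Each open arc or real interval of Lemma 3.2 is realized entirely or not at all.* Here the intervals are cut at the poles of $q$. For (3.2), both double zeros stay on $Z$ along the arc. For (3.3), one stays on $Z$, and at a realized point the other lies in a sea by Corollary 2.4. In both cases Lemma 2.2(c) shows that the realized subset of the arc is open, and it is also closed.

The arc $c_6$ and the real intervals all reach $q=\infty$, so they are not realized. It follows that in each of the three parts of the half-plane, every realized point is non-degenerate. By Lemma 2.2(c), each part is then realized entirely or not at all. The parts $U_\pm$ and $W_\pm$ contain small values of $q$, and the third part contains large ones. This proves the first assertion.

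(a) The signs are those of $\Re\Phi_j$ for small $q$, and they cannot change within a part.

(b) In genus zero, $\Sigma$ is a path, by Lemma 2.1(a). On $c_2$ and $c_4$ it is a single main arc, since this holds for small $q$. On $c_3$ and $c_5$ it must pass through a double zero, for otherwise Lemma 2.2(d) would realize points of the unbounded part. On $c_3$ it passes through both, by evenness.

(c) On $c_2$ and $c_3$ no zero lies in a sea, so the partition is 0/1/2/3. If $|q|=1/3$, then $\sigma$ is imaginary, and by Corollary 2.4 the reflection $z\mapsto i\bar z$ preserves $u$. Then $q$ is real, a contradiction.

On $c_4$ and $c_5$ the partition has one adjacent pair, so it is preserved by $z\mapsto\bar z$ or by $z\mapsto-\bar z$. If $|q|=1/15$, then $\sigma$ is real, so this reflection preserves $u$. Again $q$ would be real. $\square$

## 4 The phase portraits

### 4.1 Types of the explicit configurations

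We have $\sigma^2=(1-3q)^2/q$ for $q=q_1,q_2$, and $\sigma^2=(1+15q)^2/(4q)$ for $q=q_3,q_4$. These are Joukowski maps. So $q_1$ and $q_2$ map $\mathsf Q$ homeomorphically onto the parts of a closed half-plane inside and outside $|q|=1/3$, with $q=0$ omitted. The same holds for $q_3,q_4$ and the circle $|q|=1/15$.

By Lemma 3.3(c), and up to conjugation of $q$, the arcs $\gamma_2,\dots,\gamma_5$ correspond to $c_2,\dots,c_5$. The domains $D_2,D_4$ correspond to $U_-,W_-$, and $D_3,D_5$ correspond to the parts of $U_+,W_+$ outside the circles. The zero set of $\Re B$ consists of $[-2,2]$ and four arcs from $\pm2$ to infinity, one in each quadrant. This proves the statement on endpoints in Theorem 1.2(a).

For $R=R_3,R_4$ we have $\Re R\le0$, and hence $\Re a^2\le0$. So the condition $\Im a>0$ selects a continuous branch wherever $a\ne0$.

**Lemma 4.1.** *Over $\mathsf Q$, the configurations of the three families are those in the following table, together with their images under $z\mapsto-z$. In the lines for $R_3$ and $R_4$ we take $\Im a>0$.*

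| Family | Values of $\sigma$ | Partition | Main arcs |
|---|---|---|---|
| (3.1) | $\overline{D_1}$ | 0/1/2/3 | 01, 23 |
| (3.1) | $[0,2)$ | 0/1/2/3 | 01, 12, 23, 30 |
| (3.1) | rest of $\mathsf Q$ | 02/1/3 | 01, 23 |
| $R_1$ | $\overline{D_2}$ | 0/1/2/3 | 02 |
| $R_1$ | rest of $\mathsf Q$ | 01/23 | 02 |
| $R_2$ | $D_3$ | 03/12 | 02 |
| $R_2$ | $\gamma_3$ | 0/1/2/3 | 01, 02, 23 |
| $R_3$ | $\overline{D_4}$ | 0/1/23 | 01 |
| $R_3$ | rest of $\mathsf Q$ | 1/023 | 01 |
| $R_4$ | $D_5$ | 0/123 | 01 |
| $R_4$ | $\gamma_5$ | 0/1/23 | 01, 02 |

*The degenerate ones are those over the boundary arcs and their endpoints, and those of* (3.1) *over $[0,2)$.*

*Proof.* Completeness follows from Lemma 3.3. The configurations of $R_2$ and $R_4$ at the endpoints of $\gamma_3$ and $\gamma_5$ coincide with ones already listed. By Lemma 2.2(c), the type is constant on each domain and each open arc. Lemma 2.1(c) gives the number of seas.

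*Family* (3.1). The function $-\Re B$ has an upper and a lower sea, and a left and a right land. We pull it back by $z^2+\sigma$, which is branched over $\sigma$. The upper sea lifts to hills 0 and 2, and the lower sea to hills 1 and 3. So every main arc separates an even hill from an odd one.

If $\sigma$ is in the upper sea, hills 0 and 2 are joined. If $\sigma\in D_1$, valleys 0 and 2 are joined, which forces the arcs 01 and 23. On the boundary of $D_1$ there are still two main arcs, and persistence identifies them. If $\sigma\in[0,2)$, there are four main arcs.

*Family* (3.2). For real $q$, $\Sigma$ is a straight segment. The seas on its two sides are exchanged both by $z\mapsto-z$ and by reflection in its line. This line is:

- $e^{-i\pi/4}\mathbb R$ for $R_1$ and $\sigma\in i[2\sqrt3,\infty)$;
- $\mathbb R$ for $R_1$ and $\sigma>0$;
- $i\mathbb R$ for $R_2$ and $\sigma=0$.

This gives the types on the three domains. The single main arc over $\gamma_2$ persists into $D_2$, so it is 02.

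The three main arcs over $\gamma_3$ persist into $D_3$, so they are among 01, 02, 13 and 23. The arc 02 is present, by persistence from $2\sqrt3\,i$. It excludes 13 by planarity.

*Family* (3.3). For $R_3$ and $\sigma\ge\sqrt{15}$, the set $\Sigma$ is a segment of $i\mathbb R$, and $u<0$ on the half-axis above it. The configuration is invariant under $z\mapsto-\bar z$, so its adjacent pair is 01 or 23.

A curve in a sea joining hills 0 and 1 would separate $\Sigma$ from hills 2 and 3. Both sides of $\Sigma$ would then lie in that sea, contradicting Lemma 2.1(b). So the pair is 23. The seas bordering $\Sigma$ are exchanged by the reflection, so the main arc is 01. Persistence gives the same type over $\gamma_4$.

On the rest of $\mathsf Q$ the partition has a triple. By persistence from $\gamma_4$, the single hill is 0 or 1. For $\sigma\in i\mathbb R_+$ we have $R_3\in i\mathbb R_+$ and $\arg a=3\pi/4$. So $u$ is invariant under reflection in the line through hills 1 and 3, and the single hill is 1.

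On $(0,\sqrt{15})$ we have $R_4=\overline{R_3}$, so reflection in $i\mathbb R$ gives the type 0/123 on $D_5$. Over $\gamma_5$, hills 2 and 3 are joined, by persistence from $\sqrt{15}$. The two main arcs persist into $D_5$, so both border the sea of hill 0. $\square$

The types over $\gamma_1,\gamma_2,\gamma_3$ are different, and all are admissible for four distinct labels. The types over $\gamma_2,\gamma_4,\gamma_5$ are different, and all are admissible in row 4. By Proposition 2.3, each triple of arcs is disjoint. This completes the proof of Theorem 1.2(a).

### 4.2 Proof of Theorem 1.2(b), (c)

Lemma 4.1 supplies an admissible configuration everywhere except in five cases:

- on $T$ in rows 6–8;
- on $D_3\setminus[0,2)$ in row 8;
- on $T^*$ in rows 4 and 5;
- on $D_5$ in row 5;
- on $D_3$ in row 7.

Wherever it supplies one, it gives the stated phase and part (c). In the five remaining cases we use Proposition 2.5. By Lemmas 3.1 and 4.1, no degenerate configuration is admissible there. So the type is constant in each case, and we find it by persistence from the boundary.

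*The sets $T$ and $D_3\setminus[0,2)$.* Take four distinct labels. The partition is 0/1/2/3, so $u$ is even. It does not appear in Lemma 4.1, so it has genus two. Thus $\Sigma$ is a centrally symmetric forest with six vertices, each of degree one or three. It is either three disjoint arcs or an H-shaped tree.

In $T$ near $\gamma_2$, the arc 02 is a component of $\Sigma$, by Lemma 2.2(d). So the phase is III. Persistence from $\gamma_3$ shows that the arcs are 01, 02 and 23. This type is admissible in rows 6–8.

In $D_3\setminus[0,2)$, the arcs 01, 12, 23, 30 persist from $[0,2)$, and the arc 02 persists from $\gamma_3$. So the phase is H, and this type is admissible in row 8.

*The set $T^*$.* Take the labels of row 4. By Lemma 4.1 the genus is positive. Persistence from $\gamma_5$ shows that hills 2 and 3 are joined and that the arcs 01 and 02 are present.

By Lemma 2.1(c), the genus is then one and the partition is 0/1/23. The arc 12 is not admissible. So there are two main arcs and four simple branchpoints, which is phase II\*. This type is also admissible in row 5.

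*The set $D_5$ in row 5.* By persistence from $\gamma_5$ and admissibility, the partition is 0/1/23 and the arcs 01 and 02 are present. If the arc 12 were absent, $u$ would be admissible in row 4. But the configuration of row 4 over $D_5$ has partition 0/123, contradicting uniqueness. So there are three main arcs and at most four branchpoints, which is phase Y.

*The set $D_3$ in row 7.* The partition is not 0/1/2/3. Otherwise $u$ would be the configuration for distinct labels, which has the inadmissible arc 12. So the partition is 0/3/12.

The arcs 01 and 23 persist from $\gamma_3$. If the arc 30 were absent, $u$ would be admissible in row 6, whose configuration over $D_3$ has partition 03/12. So the phase is again Y.

*Regularity.* Non-degenerate configurations are regular. The degenerate configurations over $\gamma_3$, $\gamma_5$, $[0,2]$, $2\sqrt3\,i$ and $\sqrt{15}$ have a multiple zero on $\Sigma$, so they are not regular.

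Over $\gamma_1$, $\gamma_2$ and $\gamma_4$ the double zeros are off $\Sigma$. The two seas meeting at such a zero are distinct, and they merge when $\sigma$ crosses the arc within the family. By Lemma 4.1 they are the seas of hills 0 and 2 for $\gamma_1$ and $\gamma_4$. For $\gamma_2$ they are the pairs 0, 1 and 2, 3. So the configurations over $\gamma_1$, $\gamma_4$ and $\gamma_2$ are regular exactly in rows 1, 2 and 3 respectively. $\square$

## 5 Asymptotics of recurrence coefficients

### 5.1 Reduction to the model problem

Let $u$ be regular. In each land, join an interior point to the valleys of that land and to the endpoints of $\Sigma$ on its boundary. By regularity, each resulting piece of land borders seas with a single label, and we give it that label.

The labels now jump only across $\Sigma$ and across complementary arcs, on which $u<0$ except at the branchpoints. Call this contour $\Gamma$ and the jump $c$. By Cauchy's theorem,
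$$\langle f_1,f_2\rangle=\int_\Gamma c\,f_1f_2\,e^{-NV}dz.$$
We have $c\ne0$ on the main arcs and $u>0$ on both of their sides, and all branchpoints are simple. These are the strict sign requirements.

Let $J=\operatorname{diag}(1,-1)$ and $k\in\{N-1,N,N+1\}$. The Riemann–Hilbert problem of [10] asks for a matrix $Y=(I+Y_1/z+\dots)z^{kJ}$ with jump $\left(\begin{smallmatrix}1&ce^{-NV}\\0&1\end{smallmatrix}\right)$ on $\Gamma$. It gives
$$Y_{11}=\pi_k,\qquad\alpha_k=(Y_1)_{12}(Y_1)_{21},\qquad\pi_{k+1}/\pi_k=z-\beta_k+O(z^{-1}). \tag{5.1}$$

The model matrix $X=X^{(k)}$ has the same normalization and is holomorphic off $\Sigma$. It is $O(|z-\lambda|^{-1/4})$ at each branchpoint, and it satisfies
$$X_+=X_-\begin{pmatrix}0&ce^{-NV}\\-c^{-1}e^{NV}&0\end{pmatrix}\quad\text{on }\Sigma.$$
Put $M=e^{-N\ell J/2}Xe^{-N(g-\ell/2)J}$.

We use the standard conclusion of the steepest descent analysis under the strict sign requirements [4, Section 4], [6, Section 2.4]. The Airy parametrix at a point where three main arcs meet is constructed in [4, Section 4.5]. Suppose that $M$ is bounded uniformly in $N$ on compact sets avoiding the branchpoints, and that $Mz^{(N-k)J}$ is uniformly bounded near infinity. Then $Y$ exists for large $N$, and near infinity
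$$Y=e^{N\ell J/2}\big(I+O(N^{-1}z^{-1})\big)e^{-N\ell J/2}X,$$
locally uniformly in $\sigma$. So, up to $O(n^{-1})$, the coefficients $\alpha_n,\beta_n$ are given by (5.1) with $X$ in place of $Y$.

### 5.2 Genus zero

Here $M$ is the usual algebraic matrix, and it does not depend on $N$. We have
$$(X_1)_{12}(X_1)_{21}=R,\qquad \frac{X^{(k+1)}_{11}}{X^{(k)}_{11}}=\frac12\Big(z-a+\sqrt{(z-a)^2-4R}\Big).$$
This proves Theorem 1.3(a).

### 5.3 Genus one

We use the classical Baker–Akhiezer construction. Define
$$D(z)=\exp\Big(\frac{w(z)}{2\pi i}\int_\Sigma\frac{\log c-NV(x)}{w_+(x)}\frac{dx}{x-z}\Big),\qquad\kappa=\frac1{2\pi i}\int_\Sigma\frac{\log c-NV}{w_+}\,dx.$$
Then $D_+D_-=ce^{-NV}$ on $\Sigma$, and $\log D=-\kappa z+O(1)$ at infinity. The functions $D^{\pm1}$ are bounded at the branchpoints.

Let $\chi(z)\sim1$ be the product over the main arcs of $\big((z-\text{end})/(z-\text{start})\big)^{1/4}$. Then $\chi_+=i\chi_-$. It has exponent $1/4$ at $\lambda',\lambda''$ and exponent $-1/4$ at the other two branchpoints.

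Put $v(z)=\int_{\lambda'}^zdz/w$, $\delta=v(\infty)=U/2$ and $v''=v(\lambda'')$. With $\mathfrak s$ the Weierstrass sigma function, define
$$F_k(v)=\frac{\mathfrak s(v-\delta-\xi_k)\,\mathfrak s(v+\delta)^{k+1}}{\mathfrak s(v)\,\mathfrak s(v-v'')\,\mathfrak s(v-\delta)^k}\;e^{\kappa[\zeta(v-\delta)+\zeta(v+\delta)]}.$$
Formula (1.3) reads $\xi_k=2k\delta+v''+2\kappa$, which is the condition for $F_k$ to be $\Lambda$-periodic. Since $v_+\equiv-v_-$ on $\Sigma$, the row vector
$$\chi\,\big(F_k(v),\,-iF_k(-v)\big)\,D^{-J}$$
has the jump and the local behaviour required of a row of $X$.

As $z\to\infty$ we have $v-\delta=-z^{-1}-\frac14\big(\sum\lambda_j\big)z^{-2}+\dots$. So the two entries of this row behave like $A_kz^k$ and $B_kz^{-k-1}$, where
$$A_k=C\,\mathfrak s(\xi_k)\,(-\mathfrak s(U))^k,\qquad B_k=C'\,\mathfrak s(\xi_{k+1})\,(-\mathfrak s(U))^{-k},$$
and $C,C'\ne0$ do not depend on $k$. If $\xi_k\notin\Lambda$, the rows with indices $k$ and $k-1$, divided by $A_k$ and $B_{k-1}$ respectively, form $X^{(k)}$. Therefore
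$$(X_1)_{12}(X_1)_{21}=\frac{B_kA_{k-1}}{A_kB_{k-1}}=\frac{\mathfrak s(\xi_k+U)\,\mathfrak s(\xi_k-U)}{\mathfrak s(\xi_k)^2\,\mathfrak s(U)^2}=\wp(U)-\wp(\xi_k).$$
Expanding $F_{k+1}/F_k$ at $v=\delta$ gives
$$\frac{X^{(k+1)}_{11}}{X^{(k)}_{11}}=z-\frac14\sum_j\lambda_j-\zeta(U)-\zeta(\xi_k)+\zeta(\xi_{k+1})+O(z^{-1}).$$

It remains to bound $M$. On each main arc, $g_++g_--V-\ell$ is an imaginary constant. So the ratios $M_{j2,\pm}/M_{j1,\mp}$ are constant there, with modulus $|c|$.

Place $\log|M_{j1}|$ and $\log|M_{j2}|$ on the two sheets, so that they form one function on $\mathbb C/\Lambda$. Its jumps and logarithmic singularities do not depend on $N$, except for the position of one zero of the row. This zero is $v_1=\delta+\xi_k$ for $j=1$, and $v_2=\delta+\xi_{k-1}$ for $j=2$.

Let $G$ be the Green function of the torus, with $G(v)=\log|v|+O(1)$ at $0$. It is bounded above. After $G(v-v_j)$ is subtracted, our function is determined by $N$-independent data up to an additive constant. The normalization, at $v=\delta$ for $j=1$ and at $v=-\delta$ for $j=2$, shows that this constant is $-G(\xi_k)+O(1)$. So $M$ satisfies the required bounds whenever $\xi_k$ stays away from $\Lambda$. This proves Theorem 1.3(b). $\square$
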